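\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ox}{\otimes}
\newcommand{\oa}{\oplus}
\newcommand{\m}{\mathsf{m}}
\newcommand{\mx}{\mathsf{mx}}
\newcommand{\Mx}{\mathsf{Mx}}
\newcommand{\Core}{\mathsf{Core}}
\newcommand{\Unitary}{\mathsf{Unitary}}
\newcommand{\ax}[1]{\textup{\textbf{[#1]}}}
\newcommand{\dax}[1]{\textup{\textbf{[$\dagger$-#1]}}}

\title{The Unitary Core by Transport of Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

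\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of the unitary core theorem of dagger linear logic, due to Cockett, Comfort and Srinivasan: every $\dagger$-isomix category has a canonical, couniversal unitary core, and this core is $\dagger$-linearly equivalent to a $\dagger$-monoidal category.

The proof uses one elementary device, which is to replace the operations of a category by isomorphic copies. Applied to the units, it turns each required property of the mixor into an instance of an axiom. Applied to the mixor and the unitary structure maps, it turns the axioms of a $\dagger$-isomix category into those of a $\dagger$-monoidal category, and also shows that the pre-unitary objects are closed under all the operations. No circuit calculus or coherence theorem is needed.
\end{abstract}

\section{Introduction}

Categorical quantum mechanics describes quantum processes by means of $\dagger$-monoidal and $\dagger$-compact closed categories \cite{AC04,Sel07}. To admit infinite dimensional systems without giving up duals, Srinivasan's thesis \cite{Sri}, building on joint work with Cockett and Comfort \cite{CCS}, moves to $\dagger$-isomix categories. These have two tensor products, and a dagger which exchanges them and need not fix objects. The central theorem of the thesis recovers the traditional setting inside the new one. The aim of this article is to prove that theorem with much less work.

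\subsection{From dagger linear logic to dagger monoidal categories}

The statement below collects Lemma 4.8 and Propositions 4.11, 4.15, 4.17 and 4.23 of \cite{Sri}. Its terms are defined in the sections that follow.

\begin{theorem}[Cockett, Comfort, Srinivasan]\label{thm:main}~
\begin{enumerate}
\item[(a)] The pre-unitary objects of a $\dagger$-isomix category $\X$ form a unitary category $\Unitary(\X)$, with a full and faithful $\dagger$-isomix functor to $\X$ which factors through the core.
\item[(b)] Every unitary category is $\dagger$-linearly isomorphic to a $\dagger$-monoidal category on its par, by a functor $\Mx_\uparrow$ which preserves unitary structure. All its coherence maps are unitary. If it is closed, then the $\dagger$-monoidal category is $\dagger$-compact closed.
\item[(c)] The construction $\Unitary$ is right adjoint to the forgetful functor from unitary categories to compact $\dagger$-isomix categories. It also gives a right adjoint to the forgetful functor from mixed unitary categories to mixed $\dagger$-compact categories.
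\end{enumerate}
\end{theorem}

We treat the symmetric and non-symmetric cases together. Only the assertion about closed categories presupposes a symmetry. The later applications in \cite{Sri}, to complete positivity and complementarity, are not considered here.

\subsection{Earlier proofs}

In \cite{Sri}, the basic identities for the mixor, and the closure of the core under tensor and par, are taken from Blute, Cockett and Seely \cite{BCS}. Circuit calculations then show that the mix functors are linear and that the dagger preserves the mixor. Fourteen coherence maps are shown to be unitary, one diagram at a time, and five more calculations show that the pre-unitary objects are closed under the five operations.

Parts of this development have since been isolated. Kudzman-Blais and Lemay \cite{KL} deduce briefly from the mixor identities that a compact linearly distributive category is isomorphic to a monoidal category. Stehouwer and Steinebrunner \cite{SS} study the unitary construction without tensor products, as the \emph{Hermitian completion}, and Stehouwer \cite{Ste} extends their theory to one symmetric tensor product. Cockett, Kumar and Srinivasan \cite{CKS} treat the case without tensor products by means of inner products. A proof of Theorem \ref{thm:main} assembled from these works still needs the theory of the mixor as input. It must also relate the two-tensor axioms of a unitary category to the one-tensor theory.

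The argument below uses none of these results. The constructions are those of \cite{CCS,Sri}, including the functor $\Mx_\uparrow$ and the dagger $f^\ddagger=\varphi f^\dagger\varphi^{-1}$. Transport of structure is folklore, and its use to make a monoidal unit strict is in Schauenburg \cite[Section 3]{Sch}. Transferring a Hermitian pairing along an isomorphism appears in \cite{SS}. Our contribution is to reduce the verifications listed above to transport of structure.

\subsection{Outline}

Section \ref{sec:ldc} sets up transport and makes the first simplification. When the units are strict and equal, the mixor \emph{is} the distributor with the unit as its middle index. Its identities then come from substituting the unit into the axioms.

Section \ref{sec:unitary} makes the second. We transport along three families of isomorphisms at once: the mixor, the mix map and the unitary structure maps. Of the six equations for unitary structure, three say that the new laxors and involutor are identities. The other three say that these three families are unitary. Parts (a) and (b) both follow from this reading, and Section \ref{sec:muc} deduces (c).

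\subsection{Prerequisites and notation}

We use only the following facts about monoidal categories \cite{Kel}. The two unitors agree at the unit object. If the unitors are identities, then so is each associator or symmetry having the unit as one of its indices.

We compose from left to right. Associators have type $(A\ox B)\ox C\to A\ox(B\ox C)$, and unitors delete the unit. The {\bf mirror image} of an equation is obtained by reversing both tensor products; this exchanges the superscripts $L$ and $R$ and inverts the associators. Categories are small relative to a fixed universe, so the requirement in \cite{Sri} that the unitary objects be essentially small is automatic.

\section{Dagger linearly distributive categories}\label{sec:ldc}

We recall the definitions in their explicit equational form \cite[Chapters 2 and 3]{Sri}, and then derive what is needed about the mixor.

\subsection{Dagger isomix categories}

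\begin{definition}
A {\bf linearly distributive category} (LDC) \cite{CS} has monoidal structures $(\ox,\top)$ and $(\oa,\bot)$, the tensor and the par, and natural {\bf distributors}
\[ \partial^L_{A,X,B}:A\ox(X\oa B)\to(A\ox X)\oa B,\qquad
   \partial^R_{A,X,B}:(A\oa X)\ox B\to A\oa(X\ox B) \]
which satisfy the following equations and their mirror images:
\begin{align*}
\ax{LDC.1}\quad&\partial^L_{\top,A,B}(u^L_\ox\oa1)=u^L_\ox,\qquad
   \partial^L_{A,B,\bot}\,u^R_\oa=1\ox u^R_\oa,\\
\ax{LDC.2a}\quad&a_\ox(1\ox\partial^L_{B,X,C})\,\partial^L_{A,B\ox X,C}
   =\partial^L_{A\ox B,X,C}(a_\ox\oa1),\\
\ax{LDC.2b}\quad&\partial^L_{A,X\oa B,C}(\partial^L_{A,X,B}\oa1)\,a_\oa
   =(1\ox a_\oa)\,\partial^L_{A,X,B\oa C},\\
\ax{LDC.3}\quad&\partial^R(1\oa\partial^L)=\partial^L(\partial^R\oa1)a_\oa,\qquad
   a_\ox(1\ox\partial^R)\partial^L=(\partial^L\ox1)\partial^R.
\end{align*}
A {\bf symmetric} LDC also has symmetries $c_\ox$ and $c_\oa$ with
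\[ \ax{sym}\quad \partial^R_{A,X,B}=c_\ox(1\ox c_\oa)\,\partial^L_{B,X,A}(c_\ox\oa1)\,c_\oa . \]
An {\bf isomix category} is an LDC with an isomorphism $\m:\bot\to\top$ for which the {\bf mixor}
\[ \mx_{A,B}:=(1\ox(u^L_\oa)^{-1})\,(1\ox(\m\oa1))\,\partial^L_{A,\top,B}\,(u^R_\ox\oa1)
   :A\ox B\to A\oa B \]
agrees with the mirror image composite, which uses $\partial^R_{A,\top,B}$. The {\bf core}, $\Core(\X)$, is the full subcategory of those $A$ for which $\mx_{A,B}$ and $\mx_{B,A}$ are invertible for every $B$. An isomix category is {\bf compact} if it equals its core.
\end{definition}

\begin{definition}
A {\bf $\dagger$-isomix category} is an isomix category $\X$ with a functor $(\_)^\dagger:\X^{\mathsf{op}}\to\X$ and natural isomorphisms
\begin{gather*}
\lambda_\ox:A^\dagger\ox B^\dagger\to(A\oa B)^\dagger,\qquad
\lambda_\oa:A^\dagger\oa B^\dagger\to(A\ox B)^\dagger,\\
\lambda_\top:\top\to\bot^\dagger,\qquad\lambda_\bot:\bot\to\top^\dagger,\qquad
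\iota:A\to A^{\dagger\dagger},
\end{gather*}
the four {\bf laxors} and the {\bf involutor}, which satisfy the following equations and their mirror images:
\begin{align*}
\dax{ldc.1}\quad&a_\ox^{-1}(\lambda_\ox\ox1)\lambda_\ox=(1\ox\lambda_\ox)\lambda_\ox\,a_\oa^\dagger,\\
\dax{ldc.2}\quad&(\lambda_\top\ox1)\lambda_\ox=u^L_\ox(u^L_\oa)^\dagger,\\
\dax{ldc.3}\quad&\partial^L_{A^\dagger,X^\dagger,B^\dagger}(\lambda_\ox\oa1)\lambda_\oa
   =(1\ox\lambda_\oa)\lambda_\ox(\partial^R_{A,X,B})^\dagger,\\
\dax{ldc.4}\quad&\iota_{A\oa B}\,\lambda_\ox^\dagger=(\iota_A\oa\iota_B)\lambda_\oa,\\
\dax{ldc.5}\quad&\iota_\bot\lambda_\top^\dagger=\lambda_\bot,\\
\dax{ldc.6}\quad&\iota_{A^\dagger}=(\iota_A^{-1})^\dagger,\\
\dax{ldc.7}\quad&\lambda_\ox c_\oa^\dagger=c_\ox\lambda_\ox\quad\text{(in the symmetric case)},\\
\dax{mix}\quad&\m\lambda_\top=\lambda_\bot\m^\dagger.
\end{align*}
Axioms 1, 2, 4, 5 and 7 are also required with $(\ox,\top)$ and $(\oa,\bot)$ exchanged.
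\end{definition}

We call $\ox,\oa,\top,\bot,\dagger$ the {\bf operations}, and $a,u,c,\partial,\m,\lambda,\iota$ the {\bf structural maps}.

\subsection{Functors for dagger isomix categories}

\begin{definition}\label{def:functor}
A {\bf $\dagger$-isomix functor} is a functor $F$ with a monoidal structure $(m_\ox,m_\top)$ for the tensor, a comonoidal structure $(n_\oa,n_\bot)$ for the par, and a natural {\bf preservator} $\rho:F(A^\dagger)\to F(A)^\dagger$. The maps $m_\top$, $n_\bot$ and $\rho$ must be invertible, and:
\begin{align*}
\ax{F.1}\quad&m_\ox F(\partial^L)n_\oa=(1\ox n_\oa)\partial^L(m_\ox\oa1),\quad\text{and its mirror image},\\
\ax{F.2}\quad&F(\m)=n_\bot\m\,m_\top,\\
\ax{F.3}\quad&m_\ox F(\lambda_\ox)\rho=(\rho\ox\rho)\lambda_\ox n_\oa^\dagger,\qquad
   F(\lambda_\oa)\rho\,m_\ox^\dagger=n_\oa(\rho\oa\rho)\lambda_\oa,\\
\ax{F.4}\quad&m_\top F(\lambda_\top)\rho=\lambda_\top n_\bot^\dagger,\qquad
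   F(\lambda_\bot)\rho\,m_\top^\dagger=n_\bot\lambda_\bot,\\
\ax{F.5}\quad&F(\iota)\rho_{A^\dagger}=\iota\,\rho_A^\dagger.
\end{align*}
In the symmetric case the monoidal and comonoidal structures must be symmetric. The functor is {\bf strong} if $m_\ox$ and $n_\oa$ are invertible too, and {\bf strict} if all five maps are identities.
\end{definition}

Counting the monoidal and comonoidal laws, there is exactly one axiom for each structural map. A {\bf $\dagger$-linear isomorphism} is an invertible $\dagger$-isomix functor.

\subsection{Transport of structure}

In a $\dagger$-isomix category $\X$, choose for all $A$ and $B$ some objects and isomorphisms
\begin{gather*}
\theta^\ox:A\ox'B\to A\ox B,\qquad\theta^\oa:A\oa'B\to A\oa B,\\
\theta^\top:\top'\to\top,\qquad\theta^\bot:\bot'\to\bot,\qquad\theta^{\mathsf d}:A^\ddagger\to A^\dagger.
\end{gather*}
These {\bf comparisons} are subject to no conditions, and any which we leave unspecified are identities. The new operations extend to maps in the unique way which makes the comparisons natural.

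A {\bf word} $W$ is a formal expression built by the operations from objects of $\X$, its {\bf letters}. We write $W$ for its value under the old operations and $W'$ for its value under the new ones. Define $\theta_W:W'\to W$ to be the identity for a letter, the comparison for a unit, and
\[ \theta_{W\ox V}=\theta^\ox(\theta_W\ox\theta_V),\qquad
   \theta_{W\oa V}=\theta^\oa(\theta_W\oa\theta_V),\qquad
   \theta_{W^\dagger}=\theta^{\mathsf d}(\theta_W^{-1})^\dagger. \]
For a map $f:W\to V$ between words, put
\[ f':=\theta_W\,f\,\theta_V^{-1}:W'\to V'. \]
The {\bf transport} $\X'$ is the category $\X$ with the new operations and with structural maps $\sigma'$, where $\sigma$ runs over the structural maps of $\X$ indexed by letters.

\begin{lemma}\label{lem:transport}~
\begin{enumerate}
\item[(i)] Consider an equation built from structural maps and arbitrary maps between words, using composition, inverses and the operations, with all types matching as words. It holds in $\X$ if and only if its primed form holds in $\X'$. In particular $\X'$ is a (symmetric) $\dagger$-isomix category, with mixor $\mx'=\theta^\ox\,\mx\,(\theta^\oa)^{-1}$.
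\item[(ii)] The identity functor is a $\dagger$-linear isomorphism $\X'\to\X$, with
\[ m_\ox=(\theta^\ox)^{-1},\quad m_\top=(\theta^\top)^{-1},\quad
   n_\oa=\theta^\oa,\quad n_\bot=\theta^\bot,\quad\rho=\theta^{\mathsf d}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For fixed $W$ and $V$, priming is a bijection. It preserves identities and composites, and the definitions give
\[ (f\ox g)'=f'\ox'g',\qquad(f\oa g)'=f'\oa'g',\qquad(f^\dagger)'=(f')^\ddagger. \]
It remains to treat a structural map $\sigma:S\to T$ whose letters have been replaced by words $\vec W$. Let words act on isomorphisms, with $\dagger$ acting by $g\mapsto(g^{-1})^\dagger$. Induction on $S$ gives $\theta_{S(\vec W)}=\theta_S\,S(\theta_{\vec W})$, where $\theta_S$ is taken at the objects $\vec W'$. So, by naturality of $\sigma$,
\[ (\sigma_{\vec W})'=\theta_S\,S(\theta_{\vec W})\,\sigma_{\vec W}\,T(\theta_{\vec W})^{-1}\theta_T^{-1}
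   =\theta_S\,\sigma_{\vec W'}\,\theta_T^{-1}=\sigma'_{\vec W'}. \]
This proves the first claim. All the axioms, including naturality, are equations of the stated kind.

(ii) For these data, the axiom of Definition \ref{def:functor} belonging to $\sigma:S\to T$ is the definition $\sigma'=\theta_S\sigma\theta_T^{-1}$, with some invertible factors moved across the equality. The inverse functor arises in the same way, as $\X$ is the transport of $\X'$ along the inverse comparisons.
\end{proof}

\subsection{The mixor and the core}

The next two statements are known \cite{BCS,CCS}. Transport lets us read them off from the axioms.

\begin{lemma}\label{lem:mixor}
In a $\dagger$-isomix category the following equations and their mirror images hold:
\begin{align*}
\ax{mx.1}\quad&\mx_{\bot,A}\,u^L_\oa=(\m\ox1)\,u^L_\ox,\\
\ax{mx.2}\quad&a_\ox(1\ox\mx_{B,C})\,\partial^L_{A,B,C}=\mx_{A\ox B,C},\\
\ax{mx.3}\quad&\partial^L_{A,B,C}(\mx_{A,B}\oa1)\,a_\oa=\mx_{A,B\oa C},\\
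\ax{mx.4}\quad&\mx_{A^\dagger,B^\dagger}\,\lambda_\oa=\lambda_\ox\,\mx_{A,B}^\dagger,\\
\ax{mx.5}\quad&\mx_{A,B}=c_\ox\,\mx_{B,A}\,c_\oa\quad\text{(in the symmetric case)}.
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:transport}(i) we may transport before checking. First transport along $\theta^\top=\m$. Now $\top=\bot=:I$ and $\m=1$, so $\lambda_\top=\lambda_\bot$ by \dax{mix}. Transport again, replacing $I\ox A$, $A\ox I$, $I\oa A$ and $A\oa I$ by $A$ along the inverse unitors, and $I^\dagger$ by $I$ along $\lambda_\top$. This is unambiguous, since left and right unitors agree at $I$.

The unitors, $\m$, $\lambda_\top$ and $\lambda_\bot$ are now identities. Hence so is every associator or symmetry with an index $I$, and, by \dax{ldc.2}, every laxor with an index $I$. The definition of the mixor has become
\[ \mx_{A,B}=\partial^L_{A,I,B}=\partial^R_{A,I,B}. \]
Thus \ax{mx.1} says that $\partial^L_{I,I,A}=1$, which is an instance of \ax{LDC.1}. The other four equations are \ax{LDC.2a}, \ax{LDC.2b}, \dax{ldc.3} and \ax{sym}, each with $X=I$. Mirror images follow from the mirror image axioms.
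\end{proof}

\begin{corollary}\label{cor:core}
The core of a $\dagger$-isomix category is closed under the five operations, and so is a compact $\dagger$-isomix category.
\end{corollary}

\begin{proof}
Let $A$ and $B$ be in the core, and let $C$ be arbitrary. By \ax{mx.1}, $\mx_{\bot,C}$ is invertible. By \ax{mx.3}, $\partial^L_{A,B,C}$ is invertible, and hence so is $\mx_{A\ox B,C}$ by \ax{mx.2}. By \ax{mx.4}, $\mx_{A^\dagger,C^{\dagger\dagger}}$ is invertible, and hence so is $\mx_{A^\dagger,C}$ by naturality. With the mirror images, this puts $\bot$, $A\ox B$ and $A^\dagger$ in the core. By naturality the core also contains $\top\cong\bot$ and $A\oa B\cong A\ox B$.
\end{proof}

\section{Unitary categories}\label{sec:unitary}

This section proves parts (a) and (b) of Theorem \ref{thm:main}, both by means of Proposition \ref{prop:key}.

\subsection{Unitary structure}

\begin{definition}
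A {\bf unitary structure} on a $\dagger$-isomix category is a class of objects, closed under the operations, together with maps $\varphi_A$ such that, for $A$ and $B$ in the class:
\begin{align*}
\ax{U.1}\quad&A\text{ is in the core and }\varphi_A:A\to A^\dagger\text{ is an isomorphism},\\
\ax{U.2}\quad&\varphi_{A^\dagger}=(\varphi_A^{-1})^\dagger,\\
\ax{U.3}\quad&\varphi_A\varphi_{A^\dagger}=\iota,\\
\ax{U.4}\quad&\text{(a) }\varphi_\bot=\m\lambda_\top,\qquad\text{(b) }\varphi_\top=\m^{-1}\lambda_\bot,\\
\ax{U.5}\quad&\text{(a) }\varphi_{A\oa B}=\mx^{-1}(\varphi_A\ox\varphi_B)\lambda_\ox,\qquad
   \text{(b) }\varphi_{A\ox B}=\mx\,(\varphi_A\oa\varphi_B)\lambda_\oa.
\end{align*}
If the class contains all the objects, we have a {\bf unitary category}. An isomorphism $f:A\to B$ is {\bf unitary} if $f\varphi_Bf^\dagger=\varphi_A$. A $\dagger$-isomix functor between unitary categories {\bf preserves unitary structure} if $\varphi_{F(A)}=F(\varphi_A)\rho$ for all $A$, and one of $n_\bot$ and $m_\top$ is unitary.

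A {\bf pre-unitary object} is a pair $(A,\alpha)$, where $A$ is in the core and $\alpha:A\to A^\dagger$ is an isomorphism with $\alpha(\alpha^{-1})^\dagger=\iota$, or equivalently $\alpha=\iota\alpha^\dagger$.
\end{definition}

Given \ax{U.2}, axiom \ax{U.3} says that $(A,\varphi_A)$ is pre-unitary.

Let $\CC$ be a compact $\dagger$-isomix category with an \emph{arbitrary} family of isomorphisms $\varphi_A:A\to A^\dagger$. Write $\CC^\varphi$ for its transport along
\[ \theta^\ox=\mx^{-1}:A\oa B\to A\ox B,\qquad\theta^\top=\m:\bot\to\top,\qquad
   \theta^{\mathsf d}=\varphi_A:A\to A^\dagger. \]
The par is unchanged. The new dagger fixes objects and sends $f:A\to B$ to $f^\ddagger=\varphi_Bf^\dagger\varphi_A^{-1}$. We still call an isomorphism unitary when $f\varphi_Bf^\dagger=\varphi_A$; this says exactly that $f^\ddagger=f^{-1}$.

\begin{proposition}\label{prop:key}~
\begin{enumerate}
\item[(i)] In $\CC^\varphi$ both (symmetric) monoidal structures equal $(\oa,\bot)$, and the distributors are $a_\oa^{-1}$ and $a_\oa$.
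\item[(ii)] The pair $(A,\varphi_A)$ is pre-unitary if and only if $\iota'_A=1$.
\item[(iii)] If $\varphi$ satisfies \ax{U.2}, \ax{U.4} and \ax{U.5}, then the four laxors of $\CC^\varphi$ are identities, and $\mx$, $\m$ and $\varphi_A$ are unitary.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $\m'=1$ and $\mx'=1$. As $\mx'$ is natural, $\ox'$ and $\oa$ agree on maps. Lemma \ref{lem:mixor} and \dax{mix}, applied in $\CC^\varphi$, now read
\[ u'_\ox=u_\oa,\qquad a'_\ox(\partial^L)'=1=(\partial^L)'a_\oa,\qquad
   \lambda'_\oa=\lambda'_\ox,\qquad c'_\ox=c_\oa,\qquad\lambda'_\bot=\lambda'_\top, \]
and the mirror image of \ax{mx.3} gives $(\partial^R)'=a_\oa$.

(ii) By definition, $\iota'_A=\iota\,\varphi_A^\dagger\,\varphi_A^{-1}$.

(iii) By definition,
\begin{align*}
\lambda'_\ox&=\mx^{-1}(\varphi_A\ox\varphi_B)\lambda_\ox\,\varphi_{A\oa B}^{-1},&
\lambda'_\top&=\m\lambda_\top\,\varphi_\bot^{-1},\\
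\lambda'_\oa&=(\varphi_A\oa\varphi_B)\lambda_\oa\,(\varphi_{A\oa B}\,\mx^\dagger)^{-1},&
\lambda'_\bot&=\lambda_\bot\m^\dagger\varphi_\bot^{-1}.
\end{align*}
Axioms \ax{U.5}(a) and \ax{U.4}(a) say that the maps in the first row are identities. By the proof of (i), so are those in the second. Axioms \ax{U.5}(b), \ax{U.4}(b) and \ax{U.2} therefore give, respectively,
\[ \mx\,\varphi_{A\oa B}\,\mx^\dagger=\varphi_{A\ox B},\qquad
   \m\,\varphi_\top\m^\dagger=\varphi_\bot,\qquad
   \varphi_A\varphi_{A^\dagger}\varphi_A^\dagger=\varphi_A.\qedhere \]
\end{proof}

\subsection{Unitary categories and dagger monoidal categories}

A (symmetric) {\bf $\dagger$-monoidal category} is a (symmetric) monoidal category with a contravariant functor $\dagger$ which fixes objects, satisfies $f^{\dagger\dagger}=f$ and $(f\ox g)^\dagger=f^\dagger\ox g^\dagger$, and sends associators, unitors (and symmetries) to their inverses. We regard it as a unitary category in which tensor and par coincide, and $\m$, $\iota$, $\varphi$ and the laxors are identities.

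A {\bf duality} from $A$ to $B$ consists of maps $\eta:\top\to A\oa B$ and $\epsilon:B\ox A\to\bot$ satisfying the snake equations
\[ (u^L_\ox)^{-1}(\eta\ox1)\partial^R(1\oa\epsilon)u^R_\oa=1_A,\qquad
   (u^R_\ox)^{-1}(1\ox\eta)\partial^L(\epsilon\oa1)u^L_\oa=1_B. \]
In a symmetric unitary category, a duality is {\bf unitary} if
\[ \ax{Udual}\quad(\varphi_A\ox\varphi_B)\lambda_\ox\,\eta^\dagger=c_\ox\,\epsilon\,\lambda_\bot, \]
and the category is {\bf closed} if every object has a unitary dual. For a symmetric $\dagger$-monoidal category, \ax{Udual} reads $\eta^\dagger=c\,\epsilon$, and being closed means being {\bf $\dagger$-compact closed}.

\begin{theorem}\label{thm:unitary}
Let $\UU$ be a (symmetric) unitary category.
\begin{enumerate}
\item[(i)] $\UU^\varphi=(\UU,\oa,\bot,\ddagger)$ is a (symmetric) $\dagger$-monoidal category with the same unitary maps as $\UU$. The identity functor is a $\dagger$-linear isomorphism $\Mx_\uparrow:\UU^\varphi\to\UU$, and both it and its inverse preserve unitary structure.
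\item[(ii)] The unitary maps of $\UU$ are closed under composition, inverses, $\ox$, $\oa$ and $\dagger$. They include $\mx$, $\varphi_A$ and all the structural maps.
\item[(iii)] In the symmetric case, $\UU$ is closed if and only if $\UU^\varphi$ is $\dagger$-compact closed.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition \ref{prop:key}, the involutor and laxors of $\UU^\varphi$ are identities. Their naturality says that $f^{\ddagger\ddagger}=f$ and $(f\oa g)^\ddagger=f^\ddagger\oa g^\ddagger$. Axioms \dax{ldc.1}, \dax{ldc.2} and \dax{ldc.7} say that $\ddagger$ inverts the associators, unitors and symmetries. Lemma \ref{lem:transport}(ii) supplies $\Mx_\uparrow$, with $m_\ox=\mx$, $m_\top=\m^{-1}$, $n_\oa=1$, $n_\bot=1$ and $\rho=\varphi$. The last two equalities show that it and its inverse preserve unitary structure.

(ii) By (i), unitary maps are closed under composition, inverses, $\oa$ and $\ddagger$. The comparisons are unitary by Proposition \ref{prop:key}(iii). Since $f\ox g=\mx\,(f\oa g)\,\mx^{-1}$ and $f^\dagger=\varphi_B^{-1}f^\ddagger\varphi_A$, unitary maps are also closed under $\ox$ and $\dagger$. Hence every $\theta_W$ is unitary. A structural map $\sigma:S\to T$ equals $\theta_S^{-1}\sigma'\theta_T$, and $\sigma'$ is unitary by (i).

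(iii) With $A$ and $B$ as letters, $\varphi_A'$ and $\varphi_B'$ are identities. By Lemma \ref{lem:transport}(i), $(\eta,\epsilon)$ is therefore a unitary duality in $\UU$ if and only if $(\eta',\epsilon')=(\m\eta,\mx^{-1}\epsilon)$ is a duality in $\UU^\varphi$ with $(\eta')^\ddagger=c_\oa\epsilon'$.
\end{proof}

Part (ii) applies to the unitary objects of any unitary structure, since these span a unitary category.

\subsection{The unitary construction}

Let $\X$ be a $\dagger$-isomix category. We first form a larger category than the one we want. The objects of $\PP$ are all pairs $(A,\alpha)$ with $A$ in the core and $\alpha:A\to A^\dagger$ an isomorphism. A map $(A,\alpha)\to(B,\beta)$ is any map $A\to B$. The operations on objects are obtained by reading \ax{U.2}, \ax{U.4} and \ax{U.5} as definitions:
\begin{gather*}
(A,\alpha)^\dagger=(A^\dagger,(\alpha^{-1})^\dagger),\qquad
\bot=(\bot,\m\lambda_\top),\qquad\top=(\top,\m^{-1}\lambda_\bot),\\
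(A,\alpha)\oa(B,\beta)=(A\oa B,\ \mx^{-1}(\alpha\ox\beta)\lambda_\ox),\\
(A,\alpha)\ox(B,\beta)=(A\ox B,\ \mx\,(\alpha\oa\beta)\lambda_\oa).
\end{gather*}
These are objects of $\PP$ by Corollary \ref{cor:core}. The operations on maps, and the structural maps, are those of $\X$. Thus $\PP$ is a compact $\dagger$-isomix category, and the family $\varphi_{(A,\alpha)}:=\alpha$ satisfies \ax{U.2}, \ax{U.4} and \ax{U.5}.

\begin{definition}
The {\bf canonical unitary core}, $\Unitary(\X)$, is the full subcategory of $\PP$ on the pre-unitary objects.
\end{definition}

\begin{theorem}\label{thm:construction}
$\Unitary(\X)$ is a unitary category, symmetric if $\X$ is. The forgetful functor $E:\Unitary(\X)\to\X$ is a full and faithful strict $\dagger$-isomix functor with image in the core.
\end{theorem}

\begin{proof}
Axiom \ax{U.3} holds at the pre-unitary objects, so we need only show that they are closed under the operations. By Proposition \ref{prop:key}, they are the objects $P$ of $\PP^\varphi$ with $\iota'_P=1$, and the laxors of $\PP^\varphi$ are identities. Axioms \dax{ldc.4} and \dax{ldc.5} for $\PP^\varphi$ therefore read
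\[ \iota'_{P\oa Q}=\iota'_P\oa\iota'_Q,\qquad\iota'_\bot=1. \]
This gives closure under $\oa$ and $\bot$.

If $f:P\to Q$ is unitary then $f^{\ddagger\ddagger}=f$, so naturality gives $\iota'_Pf=f\iota'_Q$. Hence $P$ is pre-unitary if and only if $Q$ is. By Proposition \ref{prop:key}(iii), the objects $P\ox Q$, $\top$ and $P^\dagger$ are unitarily isomorphic to $P\oa Q$, $\bot$ and $P$. This gives closure under the other three operations.
\end{proof}

\begin{example}
Take complex matrices, with the Kronecker product and the conjugate transpose. An object of $\PP$ is an invertible matrix $\alpha$, and $\iota'=\alpha^\dagger\alpha^{-1}$ measures its failure to be Hermitian. The equation $\iota'_{P\oa Q}=\iota'_P\oa\iota'_Q$ says that this defect respects Kronecker products.
\end{example}

\section{Mixed unitary categories}\label{sec:muc}

It remains to establish the couniversal property. The first calculation in the next proof is that of \cite[Lemma 4.16]{Sri}.

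\begin{proposition}\label{prop:lift}
Let $F:\UU\to\X$ be a $\dagger$-isomix functor from a unitary category, with image in the core. There is a unique $\dagger$-isomix functor $F^\flat:\UU\to\Unitary(\X)$ which preserves unitary structure and satisfies $F^\flat E=F$.
\end{proposition}

\begin{proof}
Preservation of unitary structure forces $F^\flat(A)=(F(A),F(\varphi_A)\rho_A)$. This pair is pre-unitary, since \ax{F.5} and the naturality of $\rho$ give
\[ \iota\,\rho_A^\dagger F(\varphi_A)^\dagger=F(\iota)\,\rho_{A^\dagger}F(\varphi_A)^\dagger
   =F(\iota\varphi_A^\dagger)\,\rho_A=F(\varphi_A)\,\rho_A. \]
As $E$ is strict, full and faithful, the rest of the data of $F$ lifts uniquely and still satisfies the axioms. Finally, $n_\bot$ is unitary, because \ax{F.4} and \ax{F.2} give
\[ n_\bot(\m\lambda_\top)n_\bot^\dagger=n_\bot\m\,m_\top F(\lambda_\top)\rho
   =F(\m\lambda_\top)\rho=F(\varphi_\bot)\rho.\qedhere \]
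\end{proof}

\begin{definition}
A {\bf mixed $\dagger$-compact category} is a strong $\dagger$-isomix functor $V:\CC\to\Y$ with compact domain and with image in the core. A morphism from $M:\UU\to\X$ to $V$ is a triple $(F,G,\gamma)$, where $F:\UU\to\CC$ and $G:\X\to\Y$ are $\dagger$-isomix functors and $\gamma:MG\Rightarrow FV$ is a natural isomorphism compatible with their monoidal structures, comonoidal structures and preservators.

A {\bf mixed unitary category} is a mixed $\dagger$-compact category whose domain is a unitary category. In a morphism of these, $F$ must preserve unitary structure.
\end{definition}

By Theorem \ref{thm:construction}, $E:\Unitary(\X)\to\X$ is a mixed unitary category for every $\dagger$-isomix category $\X$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) is Theorem \ref{thm:construction}, and part (b) is Theorem \ref{thm:unitary}. For a compact category the condition on the image in Proposition \ref{prop:lift} is vacuous, so that proposition gives the first adjunction of (c), with counit $E$.

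For the second, send $V:\CC\to\Y$ to the mixed unitary category $EV:\Unitary(\CC)\to\Y$, with counit $(E,1,1)$. Composing with the counit sends $(H,G,\gamma)$ to $(HE,G,\gamma)$. By Proposition \ref{prop:lift}, a morphism $(F,G,\gamma)$ from a mixed unitary category to $V$ therefore has exactly one factorization through the counit, namely $(F^\flat,G,\gamma)$.
\end{proof}

\section{Summary}

The coherence needed for the unitary core theorem is already present in the axioms of a $\dagger$-isomix category, and transport of structure makes it visible. With strict units, the axioms for the distributors become the laws of the mixor. With the tensor replaced by the par and the dagger made stationary, axioms \dax{ldc.1}, \dax{ldc.2} and \dax{ldc.7} become the laws of a $\dagger$-monoidal category, while \dax{ldc.4} and \dax{ldc.5} become the closure properties behind the unitary construction.

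\begin{thebibliography}{99}

\bibitem{AC04} S.~Abramsky and B.~Coecke. A categorical semantics of quantum protocols. In \emph{Proceedings of LICS 2004}, 415--425.

\bibitem{BCS} R.~F. Blute, J.~R.~B. Cockett and R.~A.~G. Seely. Feedback for linearly distributive categories: traces and fixpoints. \emph{J. Pure Appl. Algebra} 154 (2000), 27--69.

\bibitem{CCS} R.~Cockett, C.~Comfort and P.~V. Srinivasan. Dagger linear logic for categorical quantum mechanics. \emph{Log. Methods Comput. Sci.} 17(4) (2021), 8:1--8:73.

\bibitem{CKS} R.~Cockett, D.~Kumar and P.~V. Srinivasan. Unitary, inner product, and dagger categories. arXiv:2603.27614, 2026.

\bibitem{CS} J.~R.~B. Cockett and R.~A.~G. Seely. Weakly distributive categories. \emph{J. Pure Appl. Algebra} 114 (1997), 133--173.

\bibitem{Kel} G.~M. Kelly. On MacLane's conditions for coherence of natural associativities, commutativities, etc. \emph{J. Algebra} 1 (1964), 397--402.

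\bibitem{KL} R.~Kudzman-Blais and J.-S.~P. Lemay. Cartesian linearly distributive categories: revisited. arXiv:2509.04435, 2025.

\bibitem{Sch} P.~Schauenburg. Turning monoidal categories into strict ones. \emph{New York J. Math.} 7 (2001), 257--265.

\bibitem{Sel07} P.~Selinger. Dagger compact closed categories and completely positive maps. \emph{Electron. Notes Theor. Comput. Sci.} 170 (2007), 139--163.

\bibitem{Sri} P.~V. Srinivasan. \emph{Dagger Linear Logic and Categorical Quantum Mechanics}. PhD thesis, University of Calgary, 2021. arXiv:2303.14231.

\bibitem{Ste} L.~Stehouwer. The spin-statistics theorem for topological quantum field theories. arXiv:2403.02282, 2024.

\bibitem{SS} L.~Stehouwer and J.~Steinebrunner. Dagger categories via anti-involutions and positivity. arXiv:2304.02928, 2023.

\end{thebibliography}

\end{document}
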